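# The sharp threshold for freeness and distortion of random subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gilman, Miasnikov and Osin proved that a fixed number of random words in a non-elementary hyperbolic group freely generate an undistorted subgroup, with exponentially small failure probability. We show that this remains true for exponentially many words, up to the density at which they generate the whole group. Throughout this range we determine the exact exponent of the failure probability and the exact linear distortion constant. The distortion theorem holds for all acylindrical actions on hyperbolic spaces. The threshold for uniform quasi-isometric embedding is determined for arbitrary actions on hyperbolic spaces.

## 1. Introduction

Let a countable group $G$ act by isometries on a geodesic Gromov hyperbolic space $X$ with base point $o$. Write $|x-y|$ for distance and $|g|=|o-go|$. Let $\mu$ be a symmetric probability measure on $G$ with bounded support. We scale the metric so that $|g|\le1$ on the support. Let $Z_n$ denote a random element with law $\mu^{*n}$, and put

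$$I(a)=-\lim_{n\to\infty}\tfrac1n\log \mathbb P(|Z_n|\le an)\quad(a>0),\qquad I_0=\lim_{a\downarrow0}I(a).$$

These limits exist and are finite (§3).

Given elements $w_1,\dots,w_k$ with $|w_i|\le n$, define their *stretch* by

$$\sigma=\inf_{1\ne z\in F_k}\frac{|z(w)|}{n\,\|z\|}.$$

Here $\|z\|$ is reduced length in the free group $F_k$, and $z(w)=z(w_1,\dots,w_k)$. Thus $\sigma>0$ exactly when the $w_i$ freely generate a free group whose orbit map is a quasi-isometric embedding. In that case the *compression factor* of [GMO] is the same infimum with $n\|z\|$ replaced by the sum of $|w_i|$ over the letters of $z$. It lies between $n\sigma/\max_i|w_i|\ge\sigma$ and $1$.

### Previous results

Suppose $G$ is non-elementary hyperbolic, generated by an alphabet $a_1^{\pm1},\dots,a_m^{\pm1}$, and $X$ is its Cayley graph. Let $W_n$ be the set of all words of length at most $n$. Let $\theta<1$ be the gross cogrowth, so that simple random walk has spectral radius $\rho=(2m)^{\theta-1}$. Theorem 2.1 of [GMO] concerns $k$ uniform words in $W_n$, with **$k$ fixed**. Outside an event of exponentially small probability, they form a free basis of a subgroup with compression factor at least $\frac{1-\theta}{\theta}-\varepsilon$.

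The strongest related results that we know are these.

* For fixed $k$, Taylor and Tiozzo [TT] extended freeness and quasi-isometric embedding to non-elementary actions on hyperbolic spaces. Maher and Sisto [MS] added virtual hyperbolic embeddedness for acylindrical actions. See also [AH], [A] for linear groups, and [MTVV, Appendix B] for uniform elements of balls.
* Aoun and Sert [AS] gave an explicit exponential upper bound on the probability that two walks fail to generate a free group, without a matching lower bound.
* These ping-pong arguments need small cancellation between pairs of generators. In a free group, Bassino, Nicaud and Weil [BNW, Proposition 3.21] proved that random reduced words satisfy such a condition, the central tree property, at densities below $1/4$. They also proved that it fails above $1/4$.
* For a single walk, Boulanger, Mathieu, Sert and Sisto [BMSS] proved large deviation principles for displacement and translation length.
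* For random *quotients* of hyperbolic groups, Ollivier [O], extending Gromov [Gr], found the critical densities $1-\theta$ for plain words and $1/2$ for elements of spheres. He assumes that torsion is "harmless", and his theorem for plain words is false without such an assumption. For cyclically reduced words in a free group, the free basis property below density $1/2$ can be deduced from asphericity of the random presentation.

### New results

Our first theorem is in the original model of [GMO], with no assumption on torsion. In it, $I$ refers to simple random walk, and $v$ is the speed of that walk.

**Theorem A.** *Let $G$ be a non-elementary hyperbolic group with any choice of generators. Choose $k=(2m)^{dn+o(n)}$ independent uniform words in $W_n$, where $d\ge0$.*

1. *If $d<1-\theta$, the probability that they are not a free basis of an undistorted subgroup is*
$$(2m)^{-(1-\theta-d)n+o(n)}.$$
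2. *If $d<1-\theta$, then $\sigma$ converges in probability to the unique $a(d)\in(0,v]$ with $I(a(d))=d\log 2m$. Moreover*
$$a(d)\ge\frac{1-\theta-d}{\theta}.$$
*For every $\varepsilon>0$, outside an event of exponentially small probability, the compression factor is at least $a(d)-\varepsilon$. When $d=0$, it is at least $1-\varepsilon$.*
3. *If $d>1-\theta$, then with probability tending to $1$ the words generate $G$ and are not a free basis.*

For example, in $F_2$ with $k$ fixed, the failure probability is $(\sqrt3/2)^{n+o(n)}$. The last sentence of (2) also follows from known Gromov product estimates. We include it for comparison with the constant in [GMO], which is about $0.116$ for $F_2$.

Theorem A comes from two general theorems. In both, $w_1,\dots,w_k$ are independent with law $\mu^{*n}$. Recall that an action is *acylindrical* if for every $s$ there are $R,N$ such that, whenever $|x-y|\ge R$, at most $N$ elements move both $x$ and $y$ by at most $s$. Examples are hyperbolic groups acting on their Cayley graphs and mapping class groups acting on curve graphs [Bo].

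**Theorem B.** *If the action is acylindrical, then for every $a>0$, uniformly in $k\ge1$,*

$$\mathbb P(\sigma\le a)=\min\{1,\;k e^{-nI(a)}\}\,e^{o(n)}.$$

*The same formula holds for an arbitrary action if $\log k=o(n)$.*

The right side is also the probability that some generator satisfies $|w_i|\le an$. So, on the exponential scale, the whole subgroup is no more distorted than its shortest generator forces it to be.

**Theorem C.** *For every $a\in(0,1]$ there is $c(a)>0$, depending only on $a$, such that for every action, uniformly in $k\ge1$,*

$$\mathbb P(\sigma<c(a))\le k e^{-nI(a)+o(n)}.$$

*Consequently, let $k=e^{\alpha n+o(n)}$. If $\alpha<I_0$, then $\sigma$ is bounded below by a positive constant outside an event of exponentially small probability. If $\alpha>I_0$, then $\sigma\to0$ in probability.*

For non-proper actions we do not claim that freeness itself fails above $I_0$.

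**Corollary D.** *Let $B_n$ be the ball of radius $n$ in a Cayley graph of a non-elementary hyperbolic group. Choose $k=(\#B_n)^{d+o(1)}$ independent uniform elements of $B_n$. If $d<1/2$, they are a free basis of an undistorted subgroup outside an event of exponentially small probability. If $d>1/2$, two of them coincide with probability tending to $1$.*

At high density a generator can be cancelled completely by its neighbours in a word, so the usual ping-pong criterion fails. We instead cut the path of a word of bounded length into boundedly many pieces, which either survive, close up, or cancel in pairs. The main difficulty is that a letter may occur several times. Lemmas 4.1 and 6.3 deal with this dependence. Ordering letters by multiplicity in Lemma 6.3, and passing from bounded configurations to all configurations, follow the strategy of [O].

**Conventions.** Throughout, $n$ is large and $r=\lceil n^{1/4}\rceil$. Terms $O(\cdot)$ and $o(\cdot)$ may depend on the action, on $\mu$, and on fixed parameters such as $a$ and $T$. They do not depend on the word under consideration. Unless a growth condition on $k$ is being used, they do not depend on $k$.

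## 2. Two geometric lemmas

A *path* is a sequence $x_0,x_1,\dots$ in $X$ with $|x_p-x_{p+1}|\le1$. Its *height* from a point $y$ is $f(p)=\lfloor|y-x_p|\rfloor$. The height changes by at most $1$ at each step. The first lemma is a standard form of Gromov's tree approximation.

**Lemma 2.1.** *If $0\le q-p=O(n)$, then*

$$|x_p-x_q|\le f(p)+f(q)-2\min_{[p,q]}f+r .$$

*Proof.* Assume $p<q$. For some $\delta$, Gromov products satisfy $(x|x'')_y\ge\min\{(x|x')_y,(x'|x'')_y\}-\delta$. For $p\le i<q$ we have $(x_i|x_{i+1})_y\ge\min_{[p,q]}f-\frac12$. Repeated bisection gives

$$(x_p|x_q)_y\ge\min_{[p,q]}f-\tfrac12-\delta\lceil\log_2(q-p)\rceil .$$

Expanding the left side gives the claim with error $O(\log n)\le r$. ∎

**Lemma 2.2.** *Fix an integer $K\ge1$. Suppose an infinite path satisfies $|x_p-x_q|\ge n$ whenever $Kn\le q-p\le3Kn$. Then its height from $x_0$ satisfies*

$$f(p)\ge\Big(\frac p{Kn}-2\Big)\frac n3,\qquad f(q)\ge f(p)-Kn\quad(q\ge p).$$

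*Proof.* Let $M_j$ be the minimum of $f$ on the window $[jKn,(j+1)Kn]$. Fix $j\ge1$ and put $h=\max(M_{j-1},M_j,M_{j+1})$. Let $p$ be the last time in window $j-1$ with $f\le h$, and let $q$ be the first such time in window $j+1$.

Then $Kn\le q-p\le3Kn$. Strictly between $p$ and $q$ we have $f\ge M_j$, so $f\ge M_j-1$ on $[p,q]$. Lemma 2.1 gives $n\le2(h-M_j)+2+r$. Hence

$$\max(M_{j-1},M_{j+1})\ge M_j+n/3 .$$

Since $M_0=0\le M_1$, induction gives $M_{j+1}\ge M_j+n/3$ for all $j\ge1$. Both conclusions follow, because $M_j\le f\le M_j+Kn$ on window $j$. ∎

## 3. A coarse spectral radius estimate

The sequence $\mathbb P(|Z_n|\le an)$ is supermultiplicative. For $n\ge1/a$ it is at least $\mu(g)^n$ for any $g$, as one sees by alternating $g$ and $g^{-1}$. By Fekete's lemma, $I(a)$ exists, is bounded independently of $a$, and satisfies $\mathbb P(|Z_n|\le an)\le e^{-nI(a)}$ for every $n$.

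The function $I$ is nonincreasing. Concatenating two walks shows that it is midpoint convex. It is therefore convex and continuous on $(0,\infty)$.

For $a>0$, choose a supporting line at $a$:

$$I(b)\ge\beta-\lambda b\quad(b>0),\qquad \lambda\ge0,\qquad \beta-\lambda a=I(a).$$

Then $I(a)\le\beta\le I_0$, and

$$\mathbb P(|Z_l|\le x)\le e^{-\beta l+\lambda x}\qquad(l\ge0,\ x\ge0).\tag{3.1}$$

In particular, $\beta\to I_0$ as $a\downarrow0$.

The next lemma is a metric substitute for Kesten's operator norm bound [K].

**Lemma 3.1.** *Fix $R$ and $C$. Let $U_1,\dots,U_R$ be independent with laws $\mu^{*l_j}$. Let $g_0,\dots,g_R\in G$ be deterministic, with $\sum l_j+\sum|g_j|\le Cn$. Uniformly in these data,*

$$\mathbb P\big(|g_0U_1g_1\cdots U_Rg_R|\le r\big)\le\exp\Big(-I_0\sum_j l_j+o(n)\Big).$$

*Proof.* For a countably valued random point $Y$ of $X$, put $Q_s(Y)=\mathbb P(|Y-Y'|\le s)^{1/2}$, where $Y'$ is an independent copy. This quantity is nondecreasing in $s$ and invariant under isometries. For independent $Y,V$ we claim that

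$$\mathbb P(|Y-V|\le s)\le Q_{2s}(Y)\,Q_{2s}(V).\tag{3.2}$$

Let $\phi,\psi$ be their laws, and let $B(x,s)$ denote a closed ball. Summing over pairs of atoms with $|y-x|\le s$, Cauchy–Schwarz gives

$$\Big(\sum\phi(y)\psi(x)\Big)^2\le\sum\phi(y)\psi(x)\frac{\phi(B(x,s))}{\psi(B(y,s))}\;\cdot\;\sum\phi(y)\psi(x)\frac{\psi(B(y,s))}{\phi(B(x,s))}.$$

Since $B(x,s)\subset B(y,2s)$, the first factor is at most $\sum_y\phi(y)\phi(B(y,2s))=Q_{2s}(Y)^2$. The second is at most $Q_{2s}(V)^2$ in the same way. This proves (3.2).

Take the walks below to be independent of $Y$ and $Y'$. Symmetry of $\mu$ and (3.2) give

$$Q_s(Z_lY)^2=\mathbb P(|Z_{2l}Y-Y'|\le s)\le Q_{2s}(Z_{2l}Y)\,Q_{2s}(Y).$$

Iterating, for any power $M$ of $2$,

$$Q_s(Z_lY)\le Q_{Ms}(Z_{Ml}Y)^{1/M}\,Q_{Ms}(Y)^{1-1/M}.$$

If $|Y-o|\le Cn$, then $Q_{Ms}(Z_{Ml}Y)^2\le\mathbb P(|Z_{2Ml}|\le2Cn+Ms)$. By (3.1),

$$\log Q_s(Z_lY)\le-\beta l+\lambda(Cn/M+s)+(1-1/M)\log Q_{Ms}(Y).$$

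The probability in the lemma is at most $Q_{2r}(g_0U_1\cdots U_Rg_Ro)$. Apply the last inequality $R$ times, removing factors from the left, and finally use $Q\le1$. The logarithm of the probability is then at most

$$-\beta(1-1/M)^R\sum_j l_j+R\lambda\,(Cn/M+2M^Rr).$$

Choose $\beta$ close to $I_0$, then $M$ large, then $n$ large. ∎

## 4. Cutting a word into pieces

Fix $a\in(0,1]$, a supporting line $(\beta,\lambda)$ at $a$, and an integer $T\ge1$.

### Segments

Write $w_i=\xi_{i,1}\cdots\xi_{i,n}$, with independent increments of law $\mu$. A reduced word $z$ expands into $n\|z\|$ *steps* $\xi_{i,j}^{\pm1}$. The *label* of such a step is $(i,j)$. We regard the $i$th generator of $F_k$ and its inverse as occurrences of the same *letter* $i$.

Applying the partial products to $o$ gives a path, whose $p$th step goes from $x_{p-1}$ to $x_p$. The *product* of a time interval $[p,q]$ is the product of steps $p+1,\dots,q$. Its norm is $|x_p-x_q|$. If the interval has $l$ steps with distinct labels, its product has law $\mu^{*l}$.

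Partition $\{1,\dots,n\}$ into $O(1)$ intervals of size at most $an/20$. This divides the labels of each letter into *blocks*. Each occurrence of the letter consists of one *copy* of each of its blocks.

A *segment* is a nonempty run of consecutive copies in the expansion of a reduced word such that

* it has at most $Tn$ steps, and
* it contains a copy of every block of every letter that it meets.

We identify segments with the same sequence of signed labels. Every nontrivial reduced word of length at most $T$ is a segment. A segment meets at most $T$ letters, and $O(k^s)$ segments meet exactly $s$ letters.

A segment is *separated* if $|x_p-x_q|\ge an/6$ whenever two distinct steps $p,q$ of it have the same label. This is a random event.

### Pieces

Let $x_0,\dots,x_N$ be the path of a segment, and let $f$ be its height from $x_0$. Cut $[0,N]$ at the endpoints of all copies. Also cut each copy at the first time at which $f$ attains its minimum on that copy. Let $\mathcal H$ be the set of values of $f$ at all these times.

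On each resulting interval $[p,q]$, the minimum of $f$ is attained at an endpoint. For every $h\in\mathcal H$ strictly between $f(p)$ and $f(q)$, make one more cut. If $f(p)<f(q)$, cut at the last visit to $h$ in $[p,q]$. If $f(p)>f(q)$, cut at the first visit.

We obtain $O(1)$ *pieces*, each contained in one copy. On each piece the minimum of $f$ is attained at an endpoint. The two endpoint heights are equal or are consecutive elements of $\mathcal H$. Accordingly, we call the piece *flat*, *up* or *down*. Its *rise* is the absolute difference of its endpoint heights.

The height starts at the least element $0$ of $\mathcal H$. So we can match up and down pieces like parentheses, pairing each down piece with the latest preceding up piece between the same two heights. Call the unpaired up pieces *surviving*. The construction and Lemma 2.1 give the following properties.

**(P1)** A piece of rise $h$ has product of norm at most $h+r$.

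**(P2)** If $[p,p']$ is paired with the later piece $[q',q]$, then $|x_p-x_q|\le r$ and $|x_{p'}-x_{q'}|\le r$. Indeed, on each of $[p,q]$ and $[p',q']$, the minimum of $f$ is attained at both endpoints. The pieces in $[p',q']$ are flat or paired among themselves. We call $[p,q]$ the *span* of the pair.

**(P3)** The rises of the surviving pieces sum to $f(N)$. If a surviving piece starts at $p$, then $f\ge f(p)$ on $[p,N]$.

**(P4)** In a separated segment, paired pieces have no common label. Indeed, by (P2), all their points are within $an/10+r<an/6$ of each other.

The *scheme* of the segment is the list of cut times together with their heights. It determines the types of the pieces, their rises and the pairing. A given segment has $n^{O(1)}$ possible schemes.

The *gain* of a copy is the total rise of the surviving pieces in it. For a letter $i$ of the segment, put

$$A_i=\sum_{\text{blocks }b\text{ of }i}\ \min\{\text{gain of a copy of }b\text{ in the segment}\}.$$

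This is determined by the scheme. By (P3), $\sum_iA_i\le|x_0-x_N|$. If the segment is a whole word $z$ in which letter $i$ occurs $t_i$ times, then each of these occurrences has total gain at least $A_i$. Hence

$$\sum_i t_iA_i\le|z(w)|.\tag{4.1}$$

**Lemma 4.1.** *For a segment and a nonempty set $J$ of its letters,*

$$\mathbb P\Big(\text{the segment is separated and }\sum_{i\in J}A_i\le an\,\#J\Big)\le e^{-nI(a)\#J+o(n)} .$$

*Proof.* It suffices to bound the probability of one scheme in which paired pieces share no label and $\sum_{i\in J}A_i\le an\,\#J$. Fix such a scheme. For each block of each letter in $J$, select one copy of least gain. We reveal the increments in an order determined by the scheme, testing necessary conditions for that scheme as we go.

First reveal the surviving pieces in the selected copies. Their label sets are disjoint. Suppose they contain $l$ labels in total. By (P1) and (3.1), the probability that their products satisfy the required bounds is at most

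$$\exp\big(-\beta l+\lambda an\,\#J+O(r)\big).$$

Next consider all flat pieces and all spans, in order of increasing length. For each, reveal its remaining increments and test whether its product has norm at most $r$.

At each such test, every newly revealed label occurs exactly once in the interval tested. For a flat piece this is clear. In a span, everything between the two paired pieces has already been revealed, by (P2), and the paired pieces themselves share no label.

The labels already revealed form a union of $O(1)$ intervals. So, conditionally on their increments, the product being tested has the form in Lemma 3.1, with boundedly many factors. If $l'$ labels are new, the conditional probability of passing the test is at most $e^{-I_0l'+o(n)}\le e^{-\beta l'+o(n)}$.

Every piece of a selected copy is surviving, flat or paired. Thus all $n\,\#J$ labels of letters in $J$ are eventually revealed. Multiplying the $O(1)$ bounds and using $\beta\ge0$ gives $\exp(-(\beta-\lambda a)n\,\#J+o(n))$. ∎

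Let $\Omega(a,T)$ be the event that every separated segment satisfies $\sum_iA_i>ans$, where $s$ is the number of its letters. Then

$$\mathbb P(\Omega(a,T)^c)\le ke^{-nI(a)+o(n)}.\tag{4.2}$$

Indeed, this is trivial if $ke^{-nI(a)}>1$. Otherwise it follows from the bound $e^{o(n)}\sum_{s=1}^T(ke^{-nI(a)})^s$ given by Lemma 4.1.

## 5. Arbitrary actions: proof of Theorem C

The next two lemmas are deterministic consequences of $\Omega(a,T)$. Let $\tau(g)=\inf_x|x-gx|$, which is a conjugacy invariant.

**Lemma 5.1.** *On $\Omega(a,T)$, every reduced word $z$ with $1\le\|z\|\le T$ is separated and satisfies $\tau(z(w))>an/5$.*

*Proof.* We begin with an observation. Suppose steps $p<q$ of a reduced word have the same label $(i,j)$, and lie in the letters at positions $P<Q$. Then

$$|x_p-x_q|\ge\tau(u(w))-2\quad\text{for some }u\in F_k\text{ with }1\le\|u\|\le Q-P.\tag{5.1}$$

To see this, let $z_1$ be the prefix of length $P-1$ if the letter at $P$ is positive, and of length $P$ if it is negative. Define $z_2$ similarly from $Q$. Put $y=\xi_{i,1}\cdots\xi_{i,j}o$. Then $z_1(w)y$ is an endpoint of step $p$, and $z_2(w)y$ is an endpoint of step $q$.

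If the two signs agree, $z_1^{-1}z_2$ is a subword of length $Q-P$. If they differ, it is conjugate to the subword strictly between positions $P$ and $Q$, which is nonempty because the word is reduced. This proves (5.1).

Now suppose $z$ is a shortest nontrivial word with $\tau(z(w))\le an/5$, and that $t=\|z\|\le T$. Then $z$ is cyclically reduced. Put $N=tn$ and consider the path of $z^2$. It satisfies $x_{p+N}=z(w)x_p$ for $0\le p\le N$.

Measure heights from a point moved at most $an/5+1$ by $z(w)$. Then $|f(p+N)-f(p)|\le E:=an/5+2$. Choose $p$ minimizing $f$ on $[0,N]$. We have $f\ge f(p)-E$ on $[0,2N]$, so Lemma 2.1 gives $|x_p-x_{p+N}|\le3E+r$. After moving $p$ to a nearest endpoint of a copy,

$$|x_p-x_{p+N}|\le3E+r+an/10\le an .$$

The interval $[p,p+N]$ is a full period, so it is a segment. Two of its steps with the same label have $Q-P\le t$. Equality would force the steps to be exactly $N$ apart, which is impossible among $N$ consecutive steps. So $Q-P<t$. By (5.1) and minimality of $z$, the segment is separated. On $\Omega(a,T)$ its endpoints are therefore more than $an$ apart, a contradiction.

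This proves the bound on $\tau$. Separation now follows from (5.1). ∎

**Lemma 5.2.** *There is an integer $K$, depending only on $a$, with the following property. If $T\ge3K$, then on $\Omega(a,T)$ the path of every infinite reduced word satisfies the hypothesis of Lemma 2.2.*

*Proof.* Define

$$L(0,D)=0,\qquad L(s,D)=(\lfloor D/a\rfloor+1)\big(L(s-1,D+3)+1\big).$$

We claim that if a reduced word $z$ of length at most $T$ involves at most $s$ letters and satisfies $|z(w)|\le Dn$, then $\|z\|\le L(s,D)$.

We use induction on $s$, and may assume $z\ne1$. By Lemma 5.1, $z$ is separated. So some letter $i$ has $A_i>an$. Every occurrence of $i$ contains a surviving piece. By (4.1), there are at most $\lfloor D/a\rfloor$ such occurrences. They divide $z$ into at most $\lfloor D/a\rfloor+1$ subwords, each involving at most $s-1$ letters.

Let $z'$ be one of these subwords. Let $p$ be the start of a surviving piece in the occurrence of $i$ just before $z'$, or $p=0$ if there is none. Let $q$ be the start of a surviving piece in the occurrence just after $z'$, or $q=N=n\|z\|$ if there is none. By (P3) and Lemma 2.1,

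$$|x_p-x_q|\le f(q)-f(p)+r\le f(N)+r\le Dn+r .$$

The endpoints of $z'$ are within $n$ of $x_p$ and $x_q$. Hence $|z'(w)|\le(D+3)n$, and the inductive hypothesis proves the claim.

On $\Omega(a,T)$, a word of length at most $T$ with $|z(w)|\le3n$ involves at most $\lfloor3/a\rfloor$ letters. Put $K=L(\lfloor3/a\rfloor,3)+2$. Then $|z(w)|>3n$ whenever $K-1\le\|z\|\le T$.

An interval with $Kn\le q-p\le3Kn$ consists of such a word together with fewer than $n$ extra steps at each end. Therefore $|x_p-x_q|\ge n$. ∎

**Proof of Theorem C.** Work on $\Omega(a,3K)$, and let $\|z\|=t\ge1$. If $t\le3K$, Lemma 5.1 gives $|z(w)|>an/5\ge ant/(15K)$. If $t>3K$, extend $z$ to an infinite reduced word. Lemmas 5.2 and 2.2 give

$$|z(w)|\ge(t/K-2)n/3\ge nt/(9K).$$

So $\sigma\ge c(a):=a/(15K)$, and (4.2) gives the probability bound.

If $\alpha<I_0$, apply this with an $a$ for which $I(a)>\alpha$. For the other direction, note that $\sigma\le\min_i|w_i|/n$. With $\pi=\mathbb P(|Z_n|\le an)=e^{-nI(a)+o(n)}$, this gives

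$$\mathbb P(\sigma\le a)\ge1-(1-\pi)^k\ge\tfrac12\min\{1,k\pi\}.\tag{5.2}$$

If $\alpha>I_0$, the middle expression tends to $1$ for every $a>0$. ∎

## 6. The exact stretch: proof of Theorem B

We first need a quantitative form of acylindricity. Estimates of this kind are standard; compare [DGO].

**Lemma 6.1.** *For an acylindrical action there is $C$ such that, if $s\ge1$ and $|x-y|\ge Cs$, at most $Cs^2$ elements move both $x$ and $y$ by at most $s$.*

*Proof.* Choose $\delta'$ so that each side of a geodesic quadrilateral lies in the $\delta'$-neighbourhood of the other three. Let $x',y'$ trisect $[x,y]$, and let $g$ move $x$ and $y$ by at most $s$.

For large $C$, the point $gx'$ is more than $\delta'$ from $[x,gx]$ and $[y,gy]$. It is therefore within $\delta'$ of a point of $[x,y]$. The distance of that point from $x$ differs from $|x-x'|$ by at most $s+\delta'$. The analogous statement holds for $gy'$.

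Sort the elements $g$ by the integer parts of these two distances. There are $O(s^2)$ classes. If $g,g'$ are in the same class, then $g^{-1}g'$ moves $x'$ and $y'$ by at most $2\delta'+1$. Since $|x'-y'|\ge C/3$, acylindricity bounds the size of each class. ∎

The next lemma lets us treat a cancelling pair without knowing what lies between its two pieces.

**Lemma 6.2.** *Suppose the action is acylindrical. Let $U,V$ be independent with laws $\mu^{*l},\mu^{*l'}$, where $l,l'\le n$. Then*

$$\mathbb P\big(\exists c\in G:\ |c|\le r,\ |U^{-1}cV|\le r\big)\le e^{-I_0(l+l')+o(n)} .$$

*Proof.* If the event occurs and $|U|\le n^{3/4}$, then $|V|\le n^{3/4}+2r$. For this case the bound follows from (3.1), letting $\beta\to I_0$.

Suppose instead that $|U|>n^{3/4}$. Write $U_p$ and $V_q$ for the partial products of the two walks. Consider the path that follows the points $U_po$ from $o$ to $Uo$, then a geodesic to $cVo$, then the points $cV_qo$ backwards to $co$. Measure heights from $o$.

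For $1\le j\le n^{1/4}/4$, let $p_j$ and $q_j$ be the largest indices at which $U_po$ and $cV_qo$, respectively, have height $j\lceil\sqrt n\rceil$. These indices exist and increase with $j$. Between the two corresponding points, our path never goes below that height. By Lemma 2.1,

$$|U_{p_j}o-cV_{q_j}o|\le r .$$

By the pigeonhole principle, some $j$ satisfies $(p_{j+1}-p_j)+(q_{j+1}-q_j)=O(n^{3/4})$. Cut the walks at these four times, writing $U=U'AU''$ and $V=V'BV''$. Then $|B|\ge\sqrt n-1$. The element $c'=U'^{-1}cV'$ satisfies

$$|c'|\le r,\qquad|A^{-1}c'B|\le r,\tag{6.1}$$

$$|U'c'V'^{-1}|\le r,\qquad|U''^{-1}(A^{-1}c'B)V''|\le r.\tag{6.2}$$

Now fix one of the $O(n^4)$ choices of the four times, and condition on $A$ and $B$, with $|B|\ge\sqrt n-1$. If $c'$ and $c''$ both satisfy (6.1), then $c'^{-1}c''$ moves $o$ and $Bo$ by at most $2r$. By Lemma 6.1, there are $O(r^2)$ candidates for $c'$.

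For each candidate, the two events in (6.2) are independent. By Lemma 3.1, their joint probability is at most $\exp(-I_0(l+l'-O(n^{3/4}))+o(n))$. Summing over candidates and times proves the lemma. ∎

The following lemma handles repeated letters. It combines a Hölder-type estimate in the spirit of Finner [F] with the ordering by multiplicity used in [O].

**Lemma 6.3.** *Let $t_1,\dots,t_s$ be positive integers with sum $t$, and let $q>0$. Let $(E_\gamma)$ be finitely many events, each determined by the increments in a specified set of labels of the letters $1,\dots,s$. Suppose each label of letter $i$ belongs to at most $t_i$ of these sets, and*

$$\prod_\gamma\mathbb P(E_\gamma)\le q^t .$$

*Then the probability that some ordered $s$-tuple of distinct walks, among $k$ independent walks, satisfies all the $E_\gamma$ is at most $skq$.*

*Proof.* We may assume that $kq\le1$, that all $\mathbb P(E_\gamma)>0$, and that $t_1\ge\dots\ge t_s$. Reveal the increments one at a time, in lexicographic order of their labels. For a label $b$, let $R_{\gamma,b}$ be the conditional probability of $E_\gamma$ just after revealing $b$, divided by its conditional probability just before. We set $0/0=1$.

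Given the past, $R_{\gamma,b}$ has mean $1$. It equals $1$ unless $b$ belongs to the label set of $E_\gamma$. For a label $b$ of letter $i$, put

$$\Phi_b=\prod_\gamma R_{\gamma,b}^{1/t_i}.$$

After padding with ones, this is a geometric mean of $t_i$ variables of conditional mean $1$. By the arithmetic–geometric mean inequality, its conditional mean is at most $1$.

Let $Y_j$ be the product of the $\Phi_b$ over all labels of the first $j$ letters. Then $Y_j$ depends only on the first $j$ walks, and $\mathbb EY_j\le1$. Put $t_{s+1}=0$. On $\bigcap_\gamma E_\gamma$, telescoping gives, almost surely,

$$\prod_{j=1}^sY_j^{\,t_j-t_{j+1}}=\prod_{\gamma,b}R_{\gamma,b}=\prod_\gamma\mathbb P(E_\gamma)^{-1}\ge q^{-t}.$$

The exponents $t_j-t_{j+1}$ are nonnegative, and $\sum_jj(t_j-t_{j+1})=t$. So $Y_j\ge q^{-j}$ for some $j$.

There are at most $k^j$ choices for the first $j$ walks. Markov's inequality therefore bounds the probability in the lemma by $\sum_{j=1}^s(kq)^j\le skq$. ∎

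**Proof of Theorem B.** The lower bound is (5.2). For the upper bound, fix $a\in(0,1]$, take $K$ from Lemma 5.2, and fix an even integer $T\ge3K$.

*Short words.* We claim that, outside an event of probability at most $ke^{-nI(a)+o(n)}$, the event $\Omega(a,T)$ holds and

$$|z(w)|>an\|z\|\qquad(1\le\|z\|\le T).\tag{6.3}$$

By (4.2) and Lemma 5.1, it is enough to bound the probability that some separated word violates (6.3).

Suppose first that $\log k=o(n)$. By (4.1), a word violating (6.3) has a letter with $A_i\le an$. Apply Lemma 4.1 with $J=\{i\}$, and sum over the $e^{o(n)}$ choices of word and letter.

Suppose now that the action is acylindrical and $k$ is arbitrary. Up to renaming letters, there are $O(1)$ words to consider. Fix one, of length $t$, in the letters $1,\dots,s$, with multiplicities $t_i$. Fix also a scheme in which paired pieces share no label and the total surviving rise is at most $ant$. If this scheme occurs, then so do the following events.

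* For each flat or surviving piece, with $l$ steps and rise $h$: its product has norm at most $h+r$. By (3.1), this has probability at most $e^{-\beta l+\lambda(h+r)}$.
* For each pair, with products $U,V$ and lengths $l,l'$: some $c\in G$ satisfies $|c|\le r$ and $|UcV|\le r$. This event is forced by (P2). By Lemma 6.2 and symmetry of $\mu$, it has probability at most $e^{-\beta(l+l')+o(n)}$.

Each event depends only on the labels of its own piece or pair of pieces. Thus each label of letter $i$ is used by exactly $t_i$ events. The product of the probabilities is at most

$$\exp(-\beta nt+\lambda ant+o(n))=q^t,\qquad q=e^{-nI(a)+o(n)} .$$

Lemma 6.3 bounds the probability that these events occur for some choice of $s$ distinct generators by $Tkq$. Summing over the $n^{O(1)}$ patterns and schemes proves the claim.

*Long words.* Assume $\Omega(a,T)$ and (6.3). Cut a reduced word $z$ of length greater than $T$ into subwords of lengths between $T/2$ and $T$. Let $f$ be the height of its path from $o$. Suppose one of the subwords, $z'$, occupies the time interval $[p,q]$. Lemmas 5.2 and 2.2 give $\min_{[p,q]}f\ge f(p)-Kn$. By Lemma 2.1,

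$$f(q)-f(p)\ge|z'(w)|-2Kn-r\ge an\|z'\|-(2K+1)n .$$

Summing over the at most $2\|z\|/T$ subwords, we conclude that

$$\sigma\ge a-\frac{2(2K+1)}T .$$

The constant $K$ does not depend on $T$. So for any $0<b<a$, a sufficiently large $T$ gives $\mathbb P(\sigma\le b)\le ke^{-nI(a)+o(n)}$. Let $a\downarrow b$ and use continuity of $I$. This proves the upper bound at every $b<1$. For $b\ge1$ the theorem is trivial, since $\sigma\le1$ and $I(b)=0$. ∎

## 7. Hyperbolic groups

Now $G$ is non-elementary hyperbolic and $X$ is a Cayley graph. For a symmetric finitely supported measure $\mu$, let $\rho(\mu)$ be its convolution norm on $\ell^2(G)$. By Kesten [K], $\mu^{*n}(g)\le\rho(\mu)^n$ and $\mu^{*2n}(1)=\rho(\mu)^{2n}e^{o(n)}$. Balls grow at most exponentially, so

$$I_0=-\log\rho(\mu).\tag{7.1}$$

We will change models using a simple comparison. Suppose $\nu\le C\nu'$ for probability measures $\nu,\nu'$. Let $\mathcal B$ be a property of tuples that passes from a subtuple to any tuple containing it. Then, with $k'=\lceil8Ck\rceil$,

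$$\nu^{\otimes k}(\mathcal B)\le2\,\nu'^{\otimes k'}(\mathcal B).\tag{7.2}$$

Indeed, $\nu'$ is a mixture in which $\nu$ has weight $1/C$. By Chebyshev's inequality, with probability at least $1/2$, at least $k$ of the $k'$ samples come from that component. This applies to the property "$\sigma\le a$", and to "not a free basis of an undistorted subgroup".

**Proof of Theorem A.** Let $\mu$ be the law of the image of a uniform letter, and let $\nu_n$ be the law of the image of a uniform word in $W_n$. By (7.1), $I_0=(1-\theta)\log2m$.

The word has length $n-j$ with probability at most $(2m)^{-j}$. Also $\mu^{*2}(1)\ge1/(2m)$, so $\mu^{*(l-2i)}\le(2m)^i\mu^{*l}$. Summing separately over even and odd $j$ gives the upper bound in

$$\tfrac1{4m}\big(\mu^{*n}+\mu^{*(n-1)}\big)\le\nu_n\le2\big(\mu^{*n}+\mu^{*(n-1)}\big).\tag{7.3}$$

The lower bound comes from the words of lengths $n$ and $n-1$.

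For $0<\eta<1$, let $\mu_\eta$ be the lazy measure that stays at the identity with probability $\eta$ and otherwise takes a $\mu$-step. By (7.3),

$$\nu_n\le2\eta^{-1}(1-\eta)^{-n}\mu_\eta^{*n}.$$

Condition on the number of $\mu$-steps and apply (3.1). This shows that the rate function of $\mu_\eta$ satisfies

$$I_{\mu_\eta}(a)\ge-\lambda a-\log\big((1-\eta)e^{-\beta}+\eta\big).$$

The right side tends to $I(a)$ as $\eta\downarrow0$. Apply (7.2) and Theorem B for $\mu_\eta$, then let $\eta\downarrow0$. For uniform words in $W_n$ we obtain

$$\mathbb P(\sigma\le a)\le ke^{-nI(a)+o(n)}\qquad(a>0).\tag{7.4}$$

*Parts (1) and (3).* Letting $a\downarrow0$ in (7.4) gives the upper bound in (1). One of $n,n-1$ is even and the other is odd. So (7.3) gives $\nu_n(g)\ge\rho^ne^{-o(n)}$ both for $g=1$ and for every generator $g$.

If $d<1-\theta$, the identity therefore appears among the samples with probability at least $k\rho^ne^{-o(n)}$. This is the lower bound in (1). If $d>1-\theta$, the identity and all the generators appear with probability tending to $1$. This proves (3).

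*Part (2).* The speed $v=\lim|Z_n|/n$ is positive, since $I_0>0$. By [BMSS, Theorem 1.1], $|Z_n|/n$ satisfies a large deviation principle with a proper convex rate function that vanishes only at $v$. Hence our function $I$ decreases strictly and continuously from $I_0$ to $0$ on $(0,v]$, and $a(d)$ is well defined.

If $a<a(d)$, then $\mathbb P(\sigma\le a)$ is exponentially small by (7.4). If $d>0$ and $a>a(d)$, then (7.3) gives $k\,\mathbb P(|w_1|\le an)\to\infty$, so $\mathbb P(\sigma\le a)\to1$. If $d=0$, we use instead that $\sigma\le|w_1|/n$, which tends to $v$ in probability. Thus $\sigma\to a(d)$ in probability. The compression factor is at least $\sigma$, which gives the bound $a(d)-\varepsilon$.

When $d=0$, the large deviation principle and (7.3) show that, for each $\varepsilon'>0$, we have $\max_i|w_i|\le(v+\varepsilon')n$ outside an event of exponentially small probability. The compression factor is then at least $(v-\varepsilon')/(v+\varepsilon')$, which is arbitrarily close to $1$.

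Finally we use the counting argument of [GMO]. A word of length $n$ representing an element of norm at most $an$ is a prefix of a word of length at most $(1+a)n$ representing the identity. At most $(2m)^{\theta l}$ words of length $l$ represent the identity. Therefore

$$I(a)\ge(1-\theta-\theta a)\log2m .$$

Taking $a=a(d)$ gives $a(d)\ge(1-\theta-d)/\theta$. ∎

**Proof of Corollary D.** Let $u_n$ be the uniform measure on $B_n$. Fix $R$ and put $N=\lceil n/R\rceil$. Every element of $B_n$ is a product of $N$ elements of $B_R$. Hence

$$u_n\le\frac{(\#B_R)^N}{\#B_n}\,u_R^{*N}.$$

Hyperbolic groups have the rapid decay property [H]: for some polynomial $P$, every function supported in $B_R$ has convolution norm at most $P(R)$ times its $\ell^2$ norm. Thus $\rho(u_R)\le P(R)(\#B_R)^{-1/2}$.

Apply Theorem C to $u_R$, with the metric divided by $R$, and let $a\downarrow0$. By (7.1) and (7.2), the failure probability is at most

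$$\frac k{\#B_n}\Big(P(R)(\#B_R)^{1/2}\Big)^Ne^{o(n)} .$$

We have $\#B_R=e^{hR+o(R)}$ for some $h>0$. Letting $R\to\infty$ gives the bound $k(\#B_n)^{-1/2}e^{o(n)}$, which is exponentially small for $d<1/2$. The assertion for $d>1/2$ is the birthday paradox. ∎
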